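# How many measures can k parallel hyperplanes bisect?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soberón and Takahashi proved that two parallel hyperplanes can bisect any $d+1$ measures in $\mathbb R^d$. They conjectured that $k$ parallel hyperplanes can bisect any $d+k-1$ measures. We decide this conjecture for every pair $(d,k)$: it holds if and only if the Stirling number $S(d+k-1,k)$ is odd. We also show that $d+k-6\log_2(d+k)$ measures can always be bisected, and that a logarithmic loss is unavoidable. In a wide range of parameters we identify the optimal number exactly. For $k=2d$, finding it is equivalent to the immersion problem for $\mathbb{RP}^{d-1}$.

## 1. Introduction

A *mass* is a finite Borel measure on $\mathbb R^d$ that vanishes on every hyperplane. Parallel hyperplanes cut $\mathbb R^d$ into slabs, which we colour alternately black and white. The hyperplanes *bisect* a mass if the two colours have equal measure.

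Let $M(d,k)$ be the largest $n$ such that any $n$ masses in $\mathbb R^d$ can be simultaneously bisected by at most $k$ parallel hyperplanes.

### Previous results

Masses concentrated near generic points show that $M(d,k)\le d+k-1$. Equality holds for $k=1$ by the ham sandwich theorem, and for $d=1$ by the Hobby–Rice theorem. The main theorem of Soberón and Takahashi [ST] is $M(d,2)=d+1$; another proof is in [BC].

**Conjecture (Soberón–Takahashi; see [HS, SS]).** $M(d,k)=d+k-1$ for all $d,k\ge1$.

The best previous result is due to Hubard and Soberón [HS]: the conjecture holds when the Stirling number of the second kind $S(d+k-1,k)$ is odd. Sadovek and Soberón [SS] extended this to mass assignments. Both papers raise the question of whether the parity condition is necessary. To our knowledge, no case with an even Stirling number had been decided.

The gap between the known bounds can be large. If $d$ is a power of two, these results give only $2d\le M(d,2d)\le 3d-1$, even after using monotonicity in $d$ and $k$.

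### New results

Throughout, put
$$a=\lceil k/2\rceil,\qquad b=\lfloor k/2\rfloor .$$

**Theorem A.** $M(d,k)=d+k-1$ if and only if $S(d+k-1,k)$ is odd. Equivalently, equality holds if and only if the binary expansions of $d-1$ and $a-1$ have no $1$ in a common position.

The "only if" direction is new. It shows that the conjecture fails for almost all pairs: among those with $d\le2^r$ and $k\le 2^{r+1}$, it holds for a proportion of exactly $(3/4)^r$. Nevertheless, the conjecture is always true up to a logarithmic error.

**Theorem B.** For all $d,k\geq 1$,
$$M(d,k)\ \ge\ d+k-6\log_2(d+k).$$
For infinitely many pairs $(d,k)$ we have $M(d,k)\le d+k-2\log_2(d+k)+4$.

Both theorems come from comparing $M$ with classical invariants. Let $L$ be the tautological line bundle over $\mathbb{RP}^{d-1}$.

* $\beta(d,a)$ is the least $m$ for which there is a continuous map $S^{d-1}\times S^{a-1}\to S^{m-1}$ that is odd in each variable. Such a map is called *biskew*.
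* $\sigma(d,a)$ is the least $m$ for which there is a continuous odd map from $S^{d-1}$ to the real $m\times a$ matrices of rank $a$. Equivalently, $mL$ has $a$ everywhere independent sections, or $aL$ embeds in the trivial bundle of rank $m$. Computing $\sigma$ is the *generalized vector field problem*.
* The Hopf–Stiefel number $d\circ a$ is the least $m$ with $(X+Y)^m\in(X^d,Y^a)$ in $\mathbb F_2[X,Y]$.

A bilinear map is *nonsingular* if it vanishes only when one of its arguments does. A nonsingular bilinear map $\mathbb R^d\times\mathbb R^a\to\mathbb R^m$ gives $\sigma(d,a)\le m$. It is classical [Sh, Ch. 12] that
$$\max(d,a)\le d\circ a\le\beta(d,a)\le\sigma(d,a)\le d+a-1.\tag{1}$$

**Theorem C.** For all $d,k\ge1$,
$$b+\beta(d,a)\ \le\ M(d,k)\ \le\ b+\sigma(d,a).$$
The upper bound is witnessed by measures with smooth positive densities.

Let $\rho$ be the Hurwitz–Radon function: $\rho(2^{4q+c}\cdot\text{odd})=8q+2^c$ for $0\le c\le3$. The Hurwitz–Radon theorem gives a nonsingular bilinear map $\mathbb R^{\rho(a)}\times\mathbb R^a\to\mathbb R^a$.

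**Theorem D (exact values).**

1. If $d\le9$ or $k\le18$, then $M(d,k)=b+(d\circ a)$.
2. If $k<d$ or $d+k\le2^{d/12}$, then $M(d,k)=b+\sigma(d,a)$.
3. $M(d,k)=k$ if and only if $d\le\rho(a)$.
4. If $d\notin\{1,2,4,8\}$, then $M(d,2d)=d+1+\operatorname{imm}(\mathbb{RP}^{d-1})$. Here $\operatorname{imm}$ is the least dimension of a Euclidean space into which the manifold immerses.

For example, $M(2,k)=k+1$ for $k\equiv1,2\pmod 4$, and $M(2,k)=k$ otherwise. In the cases of part 3, the freedom to choose the direction of the hyperplanes gains nothing over the Hobby–Rice theorem.

**Sources of ideas.** Parallel hyperplanes are parametrized by polynomials in [SS]. Gaussian perturbations [So] and nonsingular bilinear maps [F] were recently used for counterexamples to a different problem, that of Grünbaum–Hadwiger–Ramos. Lemma 3 is a desuspension argument in the style of Conner and Floyd [CF]. Proposition 5 is a form of the Brown–Peterson obstruction of Astey [As] and Davis [D]. We prove the version we need, but do not claim that obstruction as new.

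## 2. The test map and the smallest counterexample

Let $\mathcal P_k$ be the space of real polynomials of degree at most $k$, with the monomials as an orthonormal basis. Up to finite unions of hyperplanes, the colourings by at most $k$ parallel hyperplanes are exactly the functions $\operatorname{sgn}p(\langle x,v\rangle)$ with $v\in S^{d-1}$ and $p$ in the unit sphere $S(\mathcal P_k)$.

For finite signed measures $\mu_1,\dots,\mu_n$ whose total variations are masses, define
$$\Phi:S^{d-1}\times S(\mathcal P_k)\to\mathbb R^n,\qquad \Phi(v,p)=\Big(\int\operatorname{sgn}p(\langle x,v\rangle)\,d\mu_i(x)\Big)_{i=1}^n .$$
This map is continuous by dominated convergence. Its zeros are the simultaneous bisections.

For $f\in L^1(\mathbb R^d)$, let the *marginal* $R_vf\in L^1(\mathbb R)$ be the density of the push-forward of $f\,dx$ under $x\mapsto\langle x,v\rangle$.

**Lemma 1.** Let $f_1,\dots,f_n\in L^1(\mathbb R^d)$, and let $w\ge0$ be a nonzero element of $L^1(\mathbb R)$. Suppose that for every $v$ the span of $R_vf_1,\dots,R_vf_n$ contains $w\mathcal P_k$. Then the test map of the measures $f_i\,dx$ has no zero.

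*Proof.* If $\Phi(v,p)=0$, then $\operatorname{sgn}p$ integrates to zero against each $R_vf_i$, and hence against $pw$. But $\int|p|w>0$. ∎

**Example.** *The four measures on the unit disc with densities*
$$1,\qquad x^2+y^2,\qquad 2+x-y(x^2+y^2),\qquad 2+y+x(x^2+y^2)$$
*cannot be bisected by three or fewer parallel lines.*

The densities are nonnegative because $|x|+|y|\le\sqrt2$. For $|t|\le 1$ put $w(t)=2\sqrt{1-t^2}$ and $q(t)=(1+2t^2)/3$. Integrating along chords, we find that the marginals in direction $v=(v_1,v_2)$ are
$$w,\qquad qw,\qquad (2+v_1t-v_2tq)\,w,\qquad(2+v_2t+v_1tq)\,w .$$
Since $v_1^2+v_2^2=1$, they span $w\cdot\operatorname{span}\{1,q,t,tq\}=w\mathcal P_3$. Lemma 1 applies.

## 3. The upper bound in Theorem C

**Lemma 2.** Let $\alpha:S^{d-1}\to\mathbb R$ be smooth and odd, and let $\psi$ be a real odd Schwartz function on $\mathbb R$. There is a real $f\in L^1(\mathbb R^d)$ with $R_vf=\alpha(v)\psi$ for all $v$.

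*Proof.* Put $G(\zeta)=\alpha(\zeta/|\zeta|)\,\hat\psi(|\zeta|)$ and $G(0)=0$. Choose $\theta\in C_c^\infty((1/2,2))$ with $\sum_{j\in\mathbb Z}\theta(2^{-j}r)=1$ for all $r>0$.

The functions $G_j(\zeta)=\theta(|\zeta|)G(2^j\zeta)$ are smooth and supported in a fixed annulus. Since $\hat\psi$ is Schwartz and $\hat\psi(0)=0$, their derivatives up to any fixed order are $O(2^{-|j|})$. Hence the inverse Fourier transform of $G_j$ has $L^1$ norm $O(2^{-|j|})$. This norm does not change when $G_j$ is dilated. Since $G(\zeta)=\sum_jG_j(2^{-j}\zeta)$, we get $G=\hat f$ for some $f\in L^1$.

The function $G$ is odd and purely imaginary, so $f$ is real. Since $\alpha$ and $\hat\psi$ are both odd,
$$\widehat{R_vf}(\tau)=\hat f(\tau v)=\alpha(v)\hat\psi(\tau)\qquad\text{for all }\tau\in\mathbb R .$$
This proves the lemma. ∎

Let $m=\sigma(d,a)$. Choose an odd family $A(v)=(A_{ij}(v))$ of $m\times a$ matrices of rank $a$. By approximating and taking the odd part, we may assume that $A$ is smooth.

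Let $\gamma$ and $\varphi$ be the standard Gaussian densities on $\mathbb R^d$ and $\mathbb R$. Consider the following $n=b+1+m$ integrable functions:

* the functions $\Delta^j\gamma$ for $0\le j\le b$, whose marginals are $\varphi^{(2j)}$;
* functions $f_1,\dots,f_m$ with $R_vf_i=\sum_{j=1}^aA_{ij}(v)\,\varphi^{(2j-1)}$, which exist by Lemma 2.

Since $A(v)$ has rank $a$, the marginals in each direction span
$$\operatorname{span}\{\varphi,\varphi',\dots,\varphi^{(k)}\}=\varphi\,\mathcal P_k .$$
By Lemma 1 and compactness, $|\Phi|$ is bounded away from zero.

Each coordinate of $\Phi$ is $1$-Lipschitz in the corresponding density, for the $L^1$ norm. We may therefore replace the $n-1$ functions other than $\gamma$ by nearby functions $u_2,\dots,u_n\in C_c^\infty(\mathbb R^d)$ without creating a zero.

For small $\varepsilon>0$, the densities
$$\gamma,\quad\gamma+\varepsilon u_2,\quad\dots,\quad\gamma+\varepsilon u_n$$
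are smooth and positive. Their test map differs from that of $\gamma,u_2,\dots,u_n$ by an invertible linear map. So these $n$ masses cannot be bisected, and $M(d,k)\le b+\sigma(d,a)$. ∎

## 4. The lower bound in Theorem C

Call a map from the sphere bundle $S(\eta)$ of a vector bundle to a sphere *odd* if it is continuous and odd on each fibre. We use the following standard fact, which is proved one orbit of cells at a time.

> **Compression.** Let $K$ be a free $\mathbb Z/2$-CW complex of dimension at most $c$. Let $Y\subset Z$ be $\mathbb Z/2$-spaces such that the pair $(Z,Y)$ is $c$-connected. Then every equivariant map $K\to Z$ is equivariantly homotopic to a map into $Y$.

**Lemma 3.** Let $\eta$ be a Euclidean vector bundle over a closed smooth manifold $B$. Let $\ell\ge2$, and suppose that $\dim B<\ell$ and $\dim S(\eta)\le2\ell-3$. If there is an odd map $f:S(\eta\oplus\mathbb R)\to S^\ell$, then there is an odd map $S(\eta)\to S^{\ell-1}$.

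*Proof.* Let $e$ be the north pole of $S^\ell$. Since $\dim B<\ell$, the restriction of $f$ to the section $(0,1)$ is null-homotopic. By equivariant homotopy extension, we may assume that $f(0,\pm1)=\pm e$ in every fibre.

Let $\Omega$ be the space of paths $\omega:[-\pi/2,\pi/2]\to S^\ell$ from $-e$ to $e$, with the involution $\omega^*(\theta)=-\omega(-\theta)$. The map
$$S(\eta)\to\Omega,\qquad z\mapsto\big(\theta\mapsto f(z\cos\theta,\sin\theta)\big)$$
is equivariant. So is the embedding $S^{\ell-1}\subset\Omega$ that sends a point of the equator to the meridian through it.

Under the equivalence $\Omega\simeq\Omega S^\ell$, this embedding is the suspension map. By Freudenthal's theorem, $(\Omega,S^{\ell-1})$ is $(2\ell-3)$-connected. Now apply compression. ∎

**Lemma 4.** Let $j\ge0$ and $a+j\ge2$. If there is an odd map $S(aL\oplus\mathbb R^j)\to S^{a+j-1}$, then $d\le\rho(a)$.

*Proof.* We use two theorems of Adams [Ad].

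* Suppose a fibrewise map between the sphere bundles of two vector bundles of equal rank over a finite complex has degree $\pm q$ on each fibre, with $q\geq1$. Then their $q^e$-fold Whitney sums are fibre homotopy equivalent for some $e\ge0$ (Part I, Theorem 1.1).
* The group $\widetilde J(\mathbb{RP}^{d-1})$ is cyclic of order $2^{\phi}$, generated by the class of $L$. Here $\phi$ counts the integers $1\le i\le d-1$ congruent to $0,1,2$ or $4$ modulo $8$ (Part II, §6).

By Borsuk's theorem, our map has odd degree on the fibres. Hence $2^\phi$ divides an odd multiple of $a$, so $2^\phi\mid a$. This is equivalent to $d\le\rho(a)$. ∎

*Proof of the lower bound.* Put $m=M(d,k)-b$. Take $n=m+b+1$ masses that cannot be bisected. The quotient of $S^{d-1}\times\mathcal P_k$ by $(v,p(t))\sim(-v,p(-t))$ is the bundle
$$\xi=aL\oplus\mathbb R^{b+1}$$
over $\mathbb{RP}^{d-1}$, because $\mathcal P_k$ has $a$ odd and $b+1$ even monomials. The map $\Phi/|\Phi|$ descends to an odd map $S(\xi)\to S^{n-1}$.

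*Step 1: $m\ge\max(d,a)$.* Let $R=H^*(\mathbb{RP}^{d-1};\mathbb F_2)=\mathbb F_2[t]/(t^d)$. The projective bundle theorem gives
$$H^*(\mathbb P(\xi);\mathbb F_2)=R[h]/\big((h+t)^ah^{b+1}\big).$$
The odd map induces a map $\mathbb P(\xi)\to\mathbb{RP}^{n-1}$ that pulls the generator back to $h$. So $(h+t)^ah^{b+1}$ divides $h^{m+b+1}$ in $R[h]$. The divisor is monic, so $m\ge a$. Cancelling $h^{b+1}$ and substituting $h=t$ gives $t^m=0$, so $m\ge d$.

*Step 2: the case $m=a$.* Lemma 4 gives $d\le\rho(a)$. The Hurwitz–Radon map then shows $\beta(d,a)\le a=m$.

*Step 3: the case $m>a$.* Apply Lemma 3 successively for $j=b,b-1,\dots,0$, with $\eta=aL\oplus\mathbb R^j$ and $\ell=m+j$. Its hypotheses hold because $\ell\ge2$, $d-1<\ell$, and
$$\dim S(\eta)=d+a+j-2\le 2m+j-3\le2\ell-3 .$$
We end with an odd map $S(aL)\to S^{m-1}$. This is the same as a biskew map $S^{d-1}\times S^{a-1}\to S^{m-1}$. Hence $\beta(d,a)\le m$. ∎

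This completes the proof of Theorem C.

## 5. Proof of Theorem A

Modulo $2$ we have
$$\sum_{n\ge k}S(n,k)X^{n-k}=\prod_{j=1}^k(1-jX)^{-1}\equiv(1-X)^{-a}.$$
Thus $S(d+k-1,k)\equiv\binom{d+a-2}{d-1}\pmod 2$. Kummer's theorem gives the reformulation by binary digits.

If this binomial coefficient is odd, then $d\circ a=d+a-1$. By (1) and Theorem C, $M(d,k)=d+k-1$, as was shown in [HS].

Suppose it is even, so that $d,a\ge2$. Put $m=d+a-2$. By Theorem C, it suffices to prove $\sigma(d,a)\le m$.

If $d$ and $a$ are both even, multiplication of complex polynomials is a nonsingular bilinear map $\mathbb C^{d/2}\times\mathbb C^{a/2}\to\mathbb C^{m/2}$, and we are done. This covers $d=2$, where the binomial coefficient equals $a$.

In the remaining cases $d\ge3$, and we look for $a$ independent sections of $mL$. The Stiefel manifold $V_{m,a}$ of $a$-frames in $\mathbb R^m$ is $(d-3)$-connected. So there is a single obstruction, which lies in the group
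$$H^{d-1}\big(\mathbb{RP}^{d-1};\pi_{d-2}(V_{m,a})\big)$$
with local coefficients. Its reduction modulo $2$ is $w_{d-1}(mL)=\binom m{d-1}t^{d-1}=0$; see [MS, §12]. It remains to check that reduction modulo $2$ is injective on this group.

* If $d$ is odd, the coefficient group is $\mathbb Z/2$, since $a\ge2$. There is nothing to check.
* If $d$ is even and $a$ is odd, the coefficients are $\mathbb Z$ twisted by $w_1(mL)\ne0$. Since $\mathbb{RP}^{d-1}$ is orientable, Poincaré duality shows that the cohomology group is $\mathbb Z/2$. Reduction modulo $2$ is onto in the top dimension, so it is an isomorphism.

The obstruction therefore vanishes, and $M(d,k)\le d+k-2$. ∎

## 6. Proof of Theorem B

**Proposition 5** (after Astey and Davis). Suppose there is a biskew map $S^{2P-1}\times S^{2Q-1}\to S^{2N-1}$. Then for $0\le s<\min(P,Q)$,
$$(X-Y)^{N+s}\in\big(2^{s+1},X^{P-s},Y^{Q-s}\big)\quad\text{in }\mathbb Z[X,Y].$$

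*Proof.* Let $E$ be the Morava $E$-theory of the height-two Honda formal group over $\mathbb F_2$. We use the following standard properties. The theory is even periodic and complex oriented, with $E^0=\mathbb Z_2[[u]]$, where $\mathbb Z_2$ denotes the $2$-adic integers. For a suitable choice of $u$, its formal group law $F$ satisfies $F(T,T)=Tg(T)$, where
$$g(T)=2+uT+c_2T^2+c_3T^3+\cdots\ \equiv\ T^3\pmod{(2,u)}.$$
The cohomology of $\mathbb{RP}^\infty\times\mathbb{RP}^\infty$ is concentrated in even degrees, and
$$E^0(\mathbb{RP}^\infty\times\mathbb{RP}^\infty)=\Lambda:=E^0[[x,y]]/(xg(x),\,yg(y)).$$
Here $x,y$ are the Euler classes of the complexifications of the tautological bundles $L_1,L_2$; see [HKR, §5].

*Step 1: an Euler class vanishes.* The biskew map gives a nowhere zero section of $N(L_1\otimes L_2\otimes\mathbb C)$ over $\mathbb{RP}^{2P-1}\times\mathbb{RP}^{2Q-1}$. So $F(x,y)^N$ restricts to zero on this space.

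The Gysin sequence of $P(L_1\otimes\mathbb C)$, together with evenness, gives $E^0(\mathbb{RP}^{2P-1}\times\mathbb{RP}^\infty)=\Lambda/(x^P)$. The Gysin sequence of $Q(L_2\otimes\mathbb C)$ shows that the kernel of the further restriction is generated by $y^Q$. Hence
$$F(x,y)^N\in(x^P,y^Q)\Lambda.\tag2$$

*Step 2: a regular quotient.* Put $g_1=(g(x)-g(y))/(x-y)$ and
$$D=\mathbb Z_2[[u,x,y]]/(g(x),g_1).$$
In $D$ we have $g(x)=g(y)=0$, so $D$ is a quotient of $\Lambda$.

Modulo $(2,u,x,y)^2$ we have $g(x)\equiv2$ and $g_1\equiv u$. Therefore $D$ is a two-dimensional regular local ring, and in particular a unique factorization domain. Its maximal ideal is $\mathfrak m=(x,y)$, its associated graded ring is $\mathbb F_2[X,Y]$, and $2,u\in\mathfrak m^2$.

The relation $g_1=0$ gives $u\equiv x^2+xy+y^2\pmod{\mathfrak m^3}$. Then $g(x)=0$ gives
$$2\equiv xy(x+y)\pmod{\mathfrak m^4}.\tag3$$

Let $z=F(x,y)\in D$. Since $F(y,y)=0$, the element $z=F(x,y)-F(y,y)$ is a unit times $x-y$. Also
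$$zg(z)=F(z,z)=F\big(F(x,x),F(y,y)\big)=0,$$
so $g(z)=0$. Every root of $g$ in $\mathfrak m$ divides $g(0)=2$. Thus the three non-associate primes $x$, $y$ and $x-y$ all divide $2$. By (3) and (2),
$$2=\text{unit}\cdot xy(x-y),\qquad (x-y)^N\in(x^P,y^Q)D.\tag4$$

*Step 3: dividing by two.* We claim the following. Let $p,q\ge1$, and let $C\in\mathbb Z[X,Y]$ be homogeneous with $C(x,y)\in(x^p,y^q)D$. Then there is a homogeneous $C'\in\mathbb Z[X,Y]$ with
$$C\equiv2C'\pmod{(X^p,Y^q)},\qquad (x-y)\,C'(x,y)\in(x^{p-1},y^{q-1})D .$$

The natural surjection $\mathbb F_2[X,Y]/(X^p,Y^q)\to\operatorname{gr}_{\mathfrak m}\big(D/(x^p,y^q)\big)$ is an isomorphism, since both sides have length $pq$. So every monomial of $C$ outside $(X^p,Y^q)$ has an even coefficient. Let $2C'$ be the sum of these terms. By (4),
$$xy(x-y)\,C'(x,y)=Ux^p+Vy^q$$
for some $U,V\in D$. Then $y\mid U$ and $x\mid V$. Dividing by $xy$ proves the claim.

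*Step 4: iteration.* Put $I_s=(X^{P-s},Y^{Q-s})$ and $C_0=(X-Y)^N$. Define $C_{s+1}=(X-Y)C_s'$, applying Step 3 with $(p,q)=(P-s,Q-s)$. By induction, starting from (4), we have $C_s(x,y)\in(x^{P-s},y^{Q-s})D$ and
$$(X-Y)^{N+s}\equiv2^sC_s\equiv2^{s+1}C_s'\pmod{I_s}$$
for all $s<\min(P,Q)$. ∎

**Corollary 6.** For all $d,a\ge1$, we have $\beta(d,a)\ge d+a-6\log_2(d+a)$.

*Proof.* By (1) we may assume $d,a\ge2$. Put
$$P=\lfloor d/2\rfloor,\qquad Q=\lfloor a/2\rfloor,\qquad N=\lceil\beta(d,a)/2\rceil,\qquad s=\lfloor\log_2(P+Q)\rfloor .$$
Then $s\le\log_2(d+a)-1$. If $s\ge\min(P,Q)$, then $\min(d,a)\le2s+1$, and the claim follows from (1).

Otherwise, put $i=P-s-1$ and $j=Q-s-1$. Suppose that $i+j\ge N+s$. By Proposition 5, the coefficient of $X^iY^j$ in $(X-Y)^{i+j}$ is divisible by $2^{s+1}$. But by Kummer's theorem, a power of two dividing $\binom{i+j}{i}$ is at most $i+j$, and $i+j<2^{s+1}$. This is a contradiction.

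Hence $N\ge P+Q-3s-1$, and
$$\beta(d,a)\ge2N-1\ge d+a-6s-5\ge d+a-6\log_2(d+a).\qquad∎$$

Theorem C and Corollary 6 give the first assertion of Theorem B.

For the second, take $d=2r$ and $k=2^{r+1}$ with $r\ge1$. Then $a=2^r$ and $\rho(a)\ge2r$, so $\sigma(d,a)=a$ and $M(d,k)=k$. Since $d+k\le2^{r+2}$,
$$d+k-M(d,k)=2r\ge2\log_2(d+k)-4.\qquad∎$$

## 7. Proof of Theorem D

**Part 1.** Here $\min(d,a)\le9$. By (1) and Theorem C, it suffices to find a nonsingular bilinear map $\mathbb R^r\times\mathbb R^s\to\mathbb R^{r\circ s}$ whenever $\min(r,s)\le9$. This is classical [Sh]; we recall the induction on $r+s$.

Assume $r\le s$, and let $T$ be the least power of two with $T\ge r$. Since $r\le9$, we have $\rho(T)\ge r$. So there is a nonsingular bilinear map $\mathbb R^r\times\mathbb R^T\to\mathbb R^T$.

If $s\le T$, restrict this map. This suffices because $r\circ s\ge T$: for $T>1$, the monomial $X^{T/2}Y^{T/2-1}$ occurs in $(X+Y)^{T-1}$ over $\mathbb F_2$.

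If $s>T$, split $\mathbb R^s=\mathbb R^T\oplus\mathbb R^{s-T}$ and use the induction hypothesis on the second summand. The target has dimension $T+(r\circ(s-T))$. This is at most $r\circ s$, because $(X+Y)^{T+j}\equiv Y^T(X+Y)^j\pmod{X^r}$ over $\mathbb F_2$.

**Part 2.** Let $m=\beta(d,a)$. Either hypothesis implies $m-a\ge d/2$. If $k<d$, this follows from $a\le d/2$ and $m\ge d$. If $d+k\le2^{d/12}$, it follows from Corollary 6.

Let $X_{m,a}$ be the space of odd maps $S^{a-1}\to S^{m-1}$. It contains $V_{m,a}$ as the subspace of linear isometries. Haefliger and Hirsch [HH] proved that the pair $(X_{m,a},V_{m,a})$ is $(2(m-a)-1)$-connected.

A biskew map is an equivariant map $S^{d-1}\to X_{m,a}$, where $\mathbb Z/2$ acts by negation. Since $d-1\le2(m-a)-1$, compression gives an odd map $S^{d-1}\to V_{m,a}$. Hence $\sigma(d,a)=\beta(d,a)$, and the two bounds in Theorem C agree.

**Part 3.** If $d\le\rho(a)$, then $\beta(d,a)=\sigma(d,a)=a$, so $M(d,k)=k$. Conversely, if $M(d,k)=k$, we are in Step 2 of Section 4, which gives $d\le\rho(a)$.

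**Part 4.** Here $a=b=d$. Write $I=\operatorname{imm}(\mathbb{RP}^{d-1})$. An immersion in $\mathbb R^I$ embeds $dL\cong T\mathbb{RP}^{d-1}\oplus\mathbb R$ in the trivial bundle of rank $I+1$. So $\sigma(d,d)\le I+1$.

Since $d\notin\{1,2,4,8\}$, we have $\rho(d)<d$. Lemma 4 then gives $\beta(d,d)>d$. Adem, Gitler and James [AGJ] proved that if $m>d$ and a biskew map $S^{d-1}\times S^{d-1}\to S^{m-1}$ exists, then $\mathbb{RP}^{d-1}$ immerses in $\mathbb R^{m-1}$. Thus $\beta(d,d)\ge I+1$, and Theorem C gives $M(d,2d)=d+1+I$. ∎

## 8. Concluding remarks

Lifting to the paraboloid in $\mathbb R^{d+1}$ turns absolutely continuous measures into masses. So Theorem B also extends the "bagel" theorem of [ST]. Any family of at most $d+k+1-6\log_2(d+k+1)$ absolutely continuous finite measures in $\mathbb R^d$ can be bisected by at most $k$ concentric spheres, with parallel hyperplanes allowed as the degenerate case.

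Outside the cases covered by Theorems A and D, we do not claim that the two bounds in Theorem C coincide. By Theorem D(4), a numerical formula for all $M(d,k)$ would include a solution of the immersion problem for real projective spaces.
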